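\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[top=1in,bottom=1in,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TP}{\mathbb{TP}^1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of tropical smash-nilpotence]{A short proof that algebraically trivial tropical cycles are smash-nilpotent}
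\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Corradini's theorem that an algebraically trivial tropical cycle $Z$ satisfies $k!\cdot Z^k\sim0$ for large $k$. In a family of cycles over a tropical curve, the difference of two fibres over the same edge has rationally trivial square. The cycle $Z$ is rationally equivalent to a sum of such differences, and the pigeonhole principle finishes the proof. The argument removes the factor $k!$, shows that $k>g$ suffices for a family over a curve of genus $g$, and allows singular varieties and cycles which meet the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems on algebraic cycles have tropical counterparts, and Corradini \cite{Cor26} recently showed that the nilpotence theorem is one of them. We give a short proof of this result, in the following stronger form:

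\begin{theorem}\label{thm:main}
Let $Z$ be an algebraically trivial cycle in a tropical variety $Y$ which is regular at infinity. Then $Z^k$ is rationally trivial in $Y^k$ for all sufficiently large $k$. If $Z$ is the difference of two fibres of a family over a curve of genus $g$, this holds for every $k>g$.
\end{theorem}

The classical model is due to Voevodsky \cite{Voe95} and, independently, Voisin \cite{Voi96}: an algebraically trivial cycle on a smooth projective variety is \emph{smash-nilpotent}, meaning that one of its self-products vanishes in the Chow group with rational coefficients. The tropical statement known so far is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{Cor26}}]\label{thm:corradini}
Suppose that $Y$ is smooth and regular at infinity, and that $Z$ lies in the sedentarity zero locus $Y^{[0]}$ and is algebraically trivial there. Then $k!\cdot Z^k$ is rationally trivial for all sufficiently large $k$.
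\end{theorem}

The proof in \cite{Cor26}, the only one we know of, first treats a difference $p-q$ of two points on a curve $C$. It finds a rational function taking $kp-q$ to an effective divisor, and modifies it to have non-zero slopes away from the ends of $C$. The level sets of this function are symmetrised to give a weighted graph in $C^k\times\R$, whose balancing is checked case by case. The result is then carried over to $Y$ by the intersection product of \cite{All12}.

Our proof rests instead on a statement about $k=2$:

\begin{proposition}\label{prop:intro}
Let $W$ be a family of cycles in $Y$ over a smooth compact tropical curve $C$. If $x$ and $y$ lie in the same open edge of $C$, then $(W_x-W_y)^2$ is rationally trivial in $Y^2$.
\end{proposition}

This follows from one computation with two explicit functions on a square. A spanning tree of $C$ then writes any difference of fibres, up to rational equivalence, as a sum of $g$ cycles of square zero, and every product of more than $g$ of these repeats a factor. We need neither the existence of effective representatives of divisors nor an intersection product of cycles, and there is no balancing condition to verify by hand. The only intersection theory used is the divisor of a rational function, as defined by Allermann and Rau \cite{AR10}.

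\begin{remark}
The removal of $k!$, the extension to cycles meeting the boundary, and the range $k>g$ were all anticipated in \cite[Remarks 1.9, 1.10 and 3.11]{Cor26}. We do not address the tropical version of Voevodsky's conjecture posed there.
\end{remark}

\begin{remark}
Several ingredients are familiar. Lemmas \ref{lem:fibres} and \ref{lem:graph} adapt the proof of \cite[Proposition 3.5]{AHR16}, and cutting out a diagonal with $\max(s,t)$ comes from \cite[Section 9]{AR10}. The spanning tree argument is an explicit form of the fact that the edges outside a spanning tree generate the tropical Jacobian (cf.\ \cite{MZ08}). Expanding a power of a sum is the usual way to see that smash-nilpotent cycles form a group. Finally, Proposition \ref{prop:intro} resembles the quadratic relations between zero-cycles which come from hyperelliptic curves, as in \cite[Lemma 2.11]{GL23}: the midpoint of $x$ and $y$ plays the part of a Weierstrass point (see Remark \ref{rem:midpoint}).
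\end{remark}

Section \ref{section:background} fixes the definitions and proves three standard lemmas. Theorem \ref{thm:main} is proved in Section \ref{section:results}, and Section \ref{section:applications} gives two applications.

\section*{Notation}

We write $Z^k$ for the $k$-fold Cartesian product of a cycle $Z$, and $\sim$ for rational equivalence. All cycles have integer weights, of either sign. A function on one factor of a product and its pull-back to the product have the same name. The letter $\pi$ denotes the projection which forgets the parameter curves.

\section{Background}\label{section:background}

\subsection{Tropical cycles}

Like \cite{Cor26}, we use the conventions of Mikhalkin and Rau \cite{MR18}. Throughout, $Y$ is a tropical variety which is regular at infinity, and need not be smooth. The balancing condition is imposed on each sedentarity stratum separately. A cycle is therefore a sum of closures of cycles in the open strata, and the latter are cycles in the sense of \cite{AR10}. Products, push-forwards along proper projections, divisors and graphs are formed in each open stratum, after which one takes closures. For Theorem \ref{thm:corradini}, only the stratum $Y^{[0]}$ of $Y$ is involved.

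A \emph{rational function} on a cycle $X$ is a continuous function $f:|X|\to\R$ which is integer affine on the cells of some polyhedral structure. Being real-valued, it has no zeros or poles along the boundary. Its \emph{divisor} $f\cdot X$ gives a codimension one cell $\tau$ the weight
\[
\sum_{\sigma\supset\tau}w(\sigma)f_\sigma(v_{\sigma/\tau})-f_\tau\Big(\sum_{\sigma\supset\tau}w(\sigma)v_{\sigma/\tau}\Big).
\]
Here $\sigma$ runs over the adjacent facets, $w(\sigma)$ is the weight, $v_{\sigma/\tau}$ represents the primitive normal vector, and $f_\sigma,f_\tau$ are the linear parts of $f$. The divisor is a cycle, with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} It is computed locally, is additive in $f$ and in $X$, depends only on the restriction of $f$ to $|X|$, and vanishes wherever $f$ is locally affine.
\item\label{D2} If $f$ is a function on $X$, then $f\cdot(X\times X')=(f\cdot X)\times X'$.
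\item\label{D3} For any two rational functions, $f\cdot(f'\cdot X)=f'\cdot(f\cdot X)$.
\end{enumerate}
The first two are read off from the formula. Balancing and \ref{D3} are local statements, proved in \cite[Proposition 3.7]{AR10}.

\subsection{Tropical curves}

By a \emph{curve} we mean a smooth compact connected tropical curve $C$. This is a finite metric graph whose $1$-valent vertices, the \emph{ends}, are at infinite distance. The other points are called \emph{finite}. The genus is the first Betti number, and an \emph{open edge} is an open interval consisting of $2$-valent points. For a rational function $f$ on $C$, let $\ord_c(f)$ be the sum of the outgoing slopes at a finite point $c$, so that $\dv(f)=\sum_c\ord_c(f)\,c$.

A \emph{family} over $C$ is a cycle $W\subset Y\times C$. Near a finite point $c$, the curve is identified with the fan in $\R^n$ with rays $-u_1,\dots,-u_n$ and $u_1+\dots+u_n$, where $u_i$ is the standard basis. Put $\varphi_c=\max(0,x_1,\dots,x_n)$. The \emph{fibre} $W_c$ is defined by the equation $\varphi_c\cdot W=W_c\times\{c\}$ near $Y\times\{c\}$.

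If $p$ is an end and $W$ is the closure of a cycle in $Y\times(C\setminus\{p\})$, the fibre $W_p$ is the intersection of $W$ with the boundary divisor $Y\times\{p\}$ \cite[Definition 5.3.4]{MR18}. We use only the formal properties of this construction: it is additive in $W$, depends only on $W$ near $Y\times\{p\}$, and satisfies $(A\times C)_p=A$ and $(A\times W)_p=A\times W_p$ for any cycle $A$.

\begin{lemma}\label{lem:fibres}
Let $W$ be a family over $C$, and $f$ a rational function on an open subset of $C$. Over that subset,
\[
f\cdot W=\sum_c\ord_c(f)\;W_c\times\{c\}.
\]
\end{lemma}

\begin{proof}
Near an end, $f$ is constant. At a finite point $c$, put $m=\ord_c(f)$. Since $\ord_c(\varphi_c)=1$, the outgoing slopes of $f-m\varphi_c$ add up to zero. If $m_i$ is its slope along $-u_i$, this function therefore agrees near $c$ with the affine function $f(c)-\sum m_ix_i$. Now apply \ref{D1}.
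\end{proof}

\subsection{Rational and algebraic equivalence}

\begin{definition}[{\cite[Definitions 6.3.1 and 6.4.1]{MR18}}]
\emph{Algebraic equivalence} is the equivalence relation generated by identifying two fibres $W_p$ and $W_q$ of a family $W$ over a curve. \emph{Rational equivalence} is generated by identifying $V_{-\infty}$ and $V_{+\infty}$, where $V\subset Y\times\TP$ is the closure of a cycle in $Y\times\R$.
\end{definition}

Families over $\TP$ can be added, and they include the constant families. So the rationally trivial cycles form a group, and $Z\sim Z'$ if and only if $Z-Z'\sim0$. Replacing $V$ by $A\times V$ shows that $\sim$ is preserved by taking the product with a cycle $A$. It is also preserved by permuting the factors of $Y^k$.

\subsection{The balanced graph construction}

Let $f$ be a rational function on a cycle $X$. Give the graph of $f$ in $|X|\times\R$ the weights of $X$. For each facet $\tau$ of $f\cdot X$, attach the cell $\{(z,r):z\in\tau,\ r\leq f(z)\}$ with the weight of $\tau$. The result is a cycle, the \emph{balanced graph} of $f$ \cite[Construction 3.3 and Proposition 3.7]{AR10}.

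\begin{lemma}\label{lem:graph}
Let $X$ be a cycle in $Y\times C^n$, and $f$ a bounded rational function on $X$. Then $\pi_*(f\cdot X)\sim0$ in $Y$.
\end{lemma}

\begin{proof}
Push the balanced graph forward to $Y\times\R$. The result agrees with $\pi_*(f\cdot X)\times\R$ for $r<\inf f$, and is zero for $r>\sup f$. Its closure is the required family over $\TP$.
\end{proof}

\begin{lemma}\label{lem:ends}
A fibre $W_p$ over an end of $C$ is rationally equivalent to a fibre over a finite point.
\end{lemma}

\begin{proof}
Choose a $2$-valent point $c$ on the leaf ending at $p$, and identify the segment from $p$ to $c$ with $[-\infty,0]$. Define $f:C\setminus\{p\}\to\R$ to be the coordinate on this segment and zero elsewhere. Then $f$ is proper and has divisor $-c$. Push the balanced graph of $f$ on $W$ forward to $Y\times\R$. The result is zero for $r>0$, and by Lemma \ref{lem:fibres} it agrees with $W-W_c\times\R$ for $r<0$. Its closure has fibres $W_p-W_c$ at $-\infty$ and $0$ at $+\infty$.
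\end{proof}

\section{Results}\label{section:results}

By definition, an algebraically trivial cycle is a finite sum of differences of fibres. Theorem \ref{thm:main} is thus contained in the following statement.

\begin{theorem}\label{thm:precise}
Let $Z=\sum_{j=1}^m(W^j_{p_j}-W^j_{q_j})$, where $W^j\subset Y\times C_j$ is a family over a curve of genus $g_j$. Then $Z^k\sim0$ in $Y^k$ for every $k>g_1+\dots+g_m$.
\end{theorem}

\subsection{Outline of proof}

We combine Proposition \ref{prop:intro} with a moving statement on the parameter curve:

\begin{proposition}\label{prop:tree}
Let $W$ be a family over a curve $C$ of genus $g$, and let $W_p,W_q$ be two of its fibres. There are integers $n_i$ and points $x_i,y_i$, with $x_i$ and $y_i$ in the same open edge, such that
\[
W_p-W_q\sim\sum_{i=1}^g n_i\,(W_{x_i}-W_{y_i}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:precise} assuming Propositions \ref{prop:intro} and \ref{prop:tree}]
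Put $N=g_1+\dots+g_m$. The two propositions give $Z\sim U_1+\dots+U_N$, with $U_i\times U_i\sim0$ for every $i$. Replacing one factor at a time, we get
\[
Z^k\sim\sum_{1\leq i_1,\dots,i_k\leq N}U_{i_1}\times\dots\times U_{i_k}.
\]
If $k>N$, some index $i$ occurs twice in each term. Up to a permutation of the factors, that term is the product of $U_i\times U_i$ with another cycle, so it is rationally trivial.
\end{proof}

\subsection{Moving the points into $g$ edges}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
By Lemma \ref{lem:ends} we may assume that $p$ and $q$ are finite. Choose a vertex set for $C$ containing $p$ and $q$, and a spanning tree $T$. The complement of $T$ consists of $g$ open edges $e_1,\dots,e_g$. Let $f$ be a continuous function on $T$ which increases with slope $1$ along the path from $p$ to $q$, and is constant on every other edge of $T$.

We extend $f$ over $e_i$ as follows. Let $d_i\geq0$ be the difference of its values at the two endpoints. Choose an integer $n_i>0$ such that $d_i/n_i$ is less than the length of $e_i$, and a closed segment of length $d_i/n_i$ inside $e_i$. Let $f$ rise with slope $n_i$ along this segment, from its endpoint $y_i$ to its endpoint $x_i$, and be constant on either side. (If $d_i=0$, then $x_i=y_i$.) This gives a bounded rational function on $C$ with
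\[
\dv(f)=p-q-\sum_{i=1}^g n_i\,(x_i-y_i).
\]
Lemmas \ref{lem:fibres} and \ref{lem:graph}, applied to $f\cdot W$, give the result.
\end{proof}

\subsection{Construction of the rational equivalence}\label{section:square}

\begin{proof}[Proof of Proposition \ref{prop:intro}]
We may assume $x\neq y$. Choose an open edge $e\cong(-b,b)$ in which $x=a$ and $y=-a$, with $0<a<b$. Let $\phi$ be the tent function on $C$ which equals $\max(0,a-|s|)$ on $e$ and vanishes elsewhere. It has order $1$ at $\pm a$ and order $-2$ at $0$. Consider the cycle $X=W\times W$ in $Y^2\times C^2$, and the functions
\begin{align*}
\psi(s,t)&=\min(\phi(s),\phi(t))&&\text{on }C\times C,\\
h(s,t)&=\max(s,t)-\max(s,-t)&&\text{on }e\times e.
\end{align*}
Since $\psi$ vanishes outside the square $[-a,a]^2$, the cycle $\psi\cdot X$ is supported over that square. Hence $h$ is a bounded rational function on $\psi\cdot X$, and Lemma \ref{lem:graph} gives
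\begin{equation}\label{eq:trivial}
\pi_*(h\cdot\psi\cdot X)\sim0\quad\text{in }Y^2.
\end{equation}

We compute this cycle over $e\times e$, where both functions are defined. The function $h$ is locally affine off the two lines $t=\pm s$, so $h\cdot X$ is supported over these lines. On them $\psi(s,t)=\phi(s)$, because $\phi$ is even. By \ref{D1} and \ref{D3},
\[
h\cdot\psi\cdot X=\psi\cdot h\cdot X=\phi(s)\cdot h\cdot X=h\cdot\phi(s)\cdot X.
\]
By \ref{D2} and Lemma \ref{lem:fibres},
\[
\phi(s)\cdot X=\sum_{c\in\{-a,0,a\}}\ord_c(\phi)\;(W_c\times\{c\})\times W.
\]
On the summand indexed by $c$, the function $h$ restricts to $\max(c,t)-\max(c,-t)$. As a function of $t$, this has divisor $[c]-[-c]$, which is zero for $c=0$. A second use of \ref{D2} and Lemma \ref{lem:fibres} gives
\begin{align*}
\pi_*(h\cdot\psi\cdot X)&=W_a\times(W_a-W_{-a})+W_{-a}\times(W_{-a}-W_a)\\
&=(W_a-W_{-a})^2.
\end{align*}
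Together with \eqref{eq:trivial}, this proves the proposition.
\end{proof}

The proof of Theorem \ref{thm:precise}, and with it of Theorem \ref{thm:main}, is now complete.

\begin{remark}
The proof also gives the refinements of Theorem \ref{thm:corradini} noted in \cite{Cor26}. The rational equivalence is supported over $S^k$, where $S\subset Y$ is the union of the projections of the supports of the $W^j$. So if the families avoid the boundary of $Y$, the equivalence takes place in $(Y^{[0]})^k$. If the points $p_j,q_j$ are finite, Lemma \ref{lem:ends} is not needed, and the family over $\TP$ is constant near $\pm\infty$. The equivalence is then bounded in the sense of \cite{AHR16}.
\end{remark}

\section{Applications}\label{section:applications}

\subsection{Products of curves}

The diagonal of $C\times C$ is a family whose fibre over $c$ is the point $c$. Theorem \ref{thm:main} therefore gives:

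\begin{corollary}
If $p,q$ are points on a curve $C$ of genus $g$, then $(p-q)^k\sim0$ in $C^k$ for every $k>g$.
\end{corollary}

For a circle this reads $(p-q)^2\sim0$, which removes the factor $2$ from \cite[Proposition 4.1]{Cor26}.

\begin{example}
For the diagonal family, the computation of Section \ref{section:square} can be checked on Figure \ref{fig:square}. The cycle $\psi\cdot C^2$ consists of the sides of the square with weight $1$ and its diagonals with weight $-1$. The function $h$ is affine on each of the eight segments. The weighted sum of its outgoing slopes is $1$ at $(a,a)$ and $(-a,-a)$, is $-1$ at the other two corners, and is $0$ at the centre. Its divisor is thus $([a]-[-a])^2$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[thick] (-1,-1) rectangle (1,1);
\draw[thick,dashed] (-1,-1)--(1,1);
\draw[thick,dashed] (-1,1)--(1,-1);
\foreach \p in {(-1,-1),(-1,1),(1,-1),(1,1),(0,0)} \fill \p circle (1.5pt);
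\node[right] at (1.05,1) {$h(a,a)=0$};
\node[right] at (1.05,-1) {$h(a,-a)=0$};
\node[left] at (-1.05,1) {$h(-a,a)=2a$};
\node[left] at (-1.05,-1) {$h(-a,-a)=-2a$};
\end{tikzpicture}
\caption{The cycle $\psi\cdot C^2$. Solid segments have weight $1$ and dashed ones weight $-1$. At the centre, $h=0$.}
\label{fig:square}
\end{figure}

\begin{remark}\label{rem:midpoint}
For points on a curve there is also an algebraic explanation of Proposition \ref{prop:intro}. If $m$ is the midpoint of $x$ and $y$, the tent function gives $x+y\sim2m$. Writing $\Delta:C\to C^2$ for the diagonal map, we obtain
\[
(x-y)^2=2\Delta_*(x+y)-(x+y)^2\sim2\Delta_*(2m)-(2m)^2=0.
\]
\end{remark}

\subsection{Ceresa cycles of hyperelliptic curves}

Let $C$ have genus $g$, and let $AJ_c:C\to J(C)$ be the Abel--Jacobi map based at a finite point $c$. Put $C_c=(AJ_c)_*C$ and $C_c^-=(-1)_*C_c$. The following bound was expected, with a factor $k!$, in \cite[Remark 4.6]{Cor26}.

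\begin{corollary}
If $C$ is hyperelliptic, then $(C_p-C_p^-)^k\sim0$ in $J(C)^k$ for every finite point $p$ and every $k>g$.
\end{corollary}

\begin{proof}
Push $C\times C$ forward along the two maps $(x,c)\mapsto(\pm AJ_c(x),c)$, and let $W\subset J(C)\times C$ be the difference. By the projection formula \cite[Theorem 4.8]{AR10}, $W_c=C_c-C_c^-$. If $w$ is a Weierstrass point, then $C_w=C_w^-$ (see \cite[Section 4.2]{Cor26}), so $W_w=0$. Apply Theorem \ref{thm:main} to $W_p-W_w$.
\end{proof}

\end{document}
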